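\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\wh}{\widehat}

\title{Dimension-independent Sparse FFT by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kapralov, Velingker and Zandieh showed that if $n$ is a power of two and a signal on
$\Z_n^d$ has at most $k$ nonzero Fourier coefficients, then these coefficients can be
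computed deterministically in time $O(k^3\log^2 k\log^2 N)$, where $N=n^d$, whatever the
dimension $d$. Their proof combines adaptive aliasing filters, a peeling process on a
weighted tree, and the restricted isometry property of subsampled Fourier matrices.

We give a short, self-contained proof that uses none of these tools and improves the bound
to $O(k^3\log^2 N)$. The algorithm learns the frequencies one bit at a time and inverts one
matrix of order at most $2k$ per bit. Its analysis consists of a $2\times 2$ block matrix
identity and a union bound.
\end{abstract}

\section{Introduction}

The Fast Fourier Transform (FFT) computes the spectrum $\wh x$ of a signal
$x:\Z_n^d\to\C$ in time $O(N\log N)$, where $N=n^d$. If $\wh x$ has few nonzero entries,
one can hope to find them while reading only a small part of $x$. This is the exact
\emph{Sparse FFT} problem:
\begin{equation}\label{eq:problem}
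\begin{split}
\textbf{Input:}&\quad\text{an oracle for $x:\Z_n^d\to\C$ and a bound $k\ge|\supp\wh x|$,}\\
\textbf{Output:}&\quad\text{all pairs $(f,\wh x_f)$ with $\wh x_f\neq0$.}
\end{split}
\end{equation}
Fast algorithms have long been available for $n=2$~\cite{GL89,KM93} and for
$d=1$~\cite{HIKP12}, but the window functions behind the latter lose a factor exponential
in $d$ in higher dimensions. The main theorem of Kapralov, Velingker and
Zandieh~\cite[Theorems 1 and 3]{KVZ19} is that this loss can be avoided: for $n$ a power of
two, problem~\eqref{eq:problem} has a deterministic algorithm with runtime and sample
complexity $O(k^3\log^2k\log^2N)$. We give an elementary proof of their theorem, with a
slightly better bound.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:informal}
If $n$ is a power of two, then in every dimension $d$ problem~\eqref{eq:problem} can be
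solved deterministically in time $O(k^3\log^2N)$.
\end{theorem}

The word ``deterministic'' has the same meaning here as in~\cite{KVZ19}. Both algorithms
use a fixed list of points that depends only on $n,d,k$, works for all signals, and is
shown to exist by sampling at random. Appendix~\ref{app:explicit}, which is not needed for
Theorem~\ref{thm:informal}, constructs a longer list explicitly. With it the total runtime,
including the construction of the list, is still $\poly(k,\log N)$.

\subsection{Significance of the proof and related work}

\paragraph{What becomes simpler.}
The proof in~\cite{KVZ19} builds a filter for each leaf of a partially explored FFT tree,
extends the construction to $d$ dimensions by tensoring, and finds a leaf with a small
filter by Kraft's inequality. Other leaves may need large filters, so frequencies are
recovered and subtracted one by one. To decide whether a subtree is empty, it invokes the
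restricted isometry property (RIP) in the strong form proved by Haviv and
Regev~\cite{HR17}, which is a substantial theorem in its own right. In our proof the rows
of one inverse matrix isolate all nodes of a level simultaneously, so there are no weights,
no order of exploration and no residual signal. The RIP is replaced by a count of
dimensions. We use no outside result beyond Parseval's identity and Gaussian elimination.

\paragraph{Later dimension-independent algorithms.}
Bringmann et al.~\cite{BKM+23} combine the filters of~\cite{KVZ19} with a more elaborate
exploration of the tree and obtain an almost quadratic dependence on $k$, which is better
than ours for large $k$. Cheraghchi and Lyu~\cite{CL26} give a nonadaptive algorithm that
tolerates arbitrary noise, using multiscale tests and least squares. It is randomized and
succeeds with constant probability on each fixed signal, and the runtime in their main
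theorem grows as $k^{7/2}$. Our aim is only a simple proof for exactly sparse worst-case
signals. We make no claim about noise or numerical stability, and we do not revisit the
average-case results of~\cite{KVZ19}.

\paragraph{Sources of the ideas.}
Searching through frequency prefixes level by level goes back to~\cite{GL89,KM93,Man95}.
Testing a prefix by evaluating its part of the signal on a fixed list of points is taken
from~\cite{KVZ19}. Growing a support by solving small linear systems is classical in sparse
interpolation~\cite{Zip79}, and zero tests and interpolation for sparse polynomials and
character sums are studied in~\cite{CDGK91,DG91}. The closest precursor of our linear
algebra is the algorithm of Plonka, Wannenwetsch, Cuyt and Lee~\cite{PWCL18} (see
also~\cite{PW20}). It solves one Vandermonde system per bit, but it is one-dimensional and
assumes that coefficients with a common prefix never cancel. That random equations quickly
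reduce the dimension of a solution space is also a standard idea. Our contribution is to
combine these ideas by means of a zero test for \emph{nested} sums
(Definition~\ref{def:test}), which we have not seen elsewhere.

\section{Overview of the result and techniques}\label{sec:overview}

The formal statement is as follows.

\begin{theorem}[Sparse FFT for worst-case signals]\label{thm:main}
Let $n\ge2$ be a power of two, $d\ge1$, $N=n^d$ and $1\le k\le N$. There are points
$t_1,\dots,t_m\in\Z_n^d$, where $m=20k^2\log_2N$, such that for every $x:\Z_n^d\to\C$ with
$|\supp\wh x|\le k$, the procedure \textsc{SparseFFT}$(x,t_1,\dots,t_m)$ of
Algorithm~\ref{alg:sfft} returns $\wh x$. Its runtime and sample complexity are
$O(k^3\log^2N)$.
\end{theorem}

\paragraph{Isolating a whole level at once.}
View a frequency as a string of $\log_2N$ bits. After $j$ rounds the algorithm knows the
set $P$ of $j$-bit prefixes of $\supp\wh x$. It also holds a set $A$ of $|P|$ points in
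time domain such that the Fourier submatrix with rows $A$ and columns $P$ is invertible.
Appending a bit to each prefix in both ways gives at most $2k$ candidates, and adding a
shifted copy of $A$ keeps the matrix invertible. For each candidate $v$, one row of the
inverse then evaluates the part $x^v$ of the signal with prefix $v$, at any point, in time
$O(k)$. We discard the candidates with $x^v=0$ and shrink the set of rows by Gaussian
elimination.

\paragraph{Testing all candidates together.}
An elementary argument gives $O(k^2\log N)$ points on which no nonzero $k$-sparse signal
vanishes. Evaluating every $x^v$ at every such point is too slow by a factor of $k$.
Instead we make one pass over the points and evaluate only the \emph{sum} of the $x^v$ that
have not yet been seen to be nonzero. This costs $O(k)$ per point. We look at the summands
only when the sum is nonzero. That reveals a new prefix, so it happens at most $k$ times
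per round. Summands may cancel and points are never revisited, so the points must form a
zero test for a sum that loses terms along the way. We show that $O(k^2\log N)$ random
points still suffice.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:isolate} and~\ref{sec:test}
prove one lemma for each of the two steps above, and Section~\ref{sec:sfft} proves
Theorem~\ref{thm:main}.

\section{Preliminaries and notation}\label{sec:prelim}

Let $L=\log_2N=d\log_2n$. For $f,t\in\Z_n^d$ let $\chi_f(t)=e^{2\pi\iu f^Tt/n}$ and
$\wh x_f=\sum_t x(t)\overline{\chi_f(t)}$. Throughout, $S=\supp\wh x$, so that
$x=\frac1N\sum_{f\in S}\wh x_f\chi_f$. For $A,P\subseteq\Z_n^d$ we write $F(A,P)$ for the
matrix $(\chi_v(a))_{a\in A,\,v\in P}$.

As in~\cite{KVZ19}, arithmetic is exact. A complex arithmetic operation, a comparison with
zero, the evaluation of a root of unity and an access to $x$ each take unit time. A point
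of $\Z_n^d$ occupies one word of $L$ bits. Two points are added in time $O(1)$ by masking
the carries between coordinates, and $\chi_f(t)$ is computed in time $O(d)$.

\begin{definition}[Prefixes]\label{def:prefix}
For $j=(q-1)\log_2n+r$ with $1\le q\le d$ and $1\le r\le\log_2n$, let
\[
u_j=2^{r-1}e_q\qquad\text{and}\qquad h_j=(n/2^r)\,e_q,
\]
where $e_q$ is the $q$-th standard basis vector. Let $H_j$ be the subgroup of $\Z_n^d$
generated by $h_1,\dots,h_j$, with $H_0=\{0\}$. Every frequency has a unique binary
expansion $f=\sum_{i=1}^L\beta_iu_i$ with $\beta_i\in\{0,1\}$. Its \emph{$j$-bit prefix} is
$\pi_j(f)=\sum_{i\le j}\beta_iu_i$. Thus $\pi_0(f)=0$ and $\pi_L(f)=f$.
\end{definition}

We have $u_j^Th_j=n/2$, and $u_i^Th_j$ is a multiple of $n$ whenever $i>j$. Hence
\begin{equation}\label{eq:triangular}
\chi_{u_j}(h_j)=-1,\qquad\text{and}\qquad
\chi_{u_i}(a)=1\ \text{ for all $i>j$ and $a\in H_j$.}
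\end{equation}
These relations look the same in every dimension.

We also use the standard uncertainty principle (see, e.g.,~\cite{DS89}).

\begin{claim}\label{cl:uncertainty}
If $y=\sum_fc_f\chi_f$ has at least one and at most $k$ nonzero coefficients, then
$\Pr[y(t)\ne0]\ge1/k$ for a uniformly random $t\in\Z_n^d$.
\end{claim}
\begin{proof}
By Parseval's identity $y\ne0$, and together with Cauchy--Schwarz it gives
\[
\|y\|_\infty^2\le\Big(\sum_f|c_f|\Big)^2\le k\sum_f|c_f|^2=k\,\E|y(t)|^2
\le k\,\|y\|_\infty^2\Pr[y(t)\ne0].\qedhere
\]
\end{proof}

\section{Isolating prefixes by matrix inversion}\label{sec:isolate}

Fix $1\le j\le L$. For a $j$-bit prefix $v$, the part of $x$ with prefix $v$ is
\[
x^v=\frac1N\sum_{f\in S:\ \pi_j(f)=v}\wh x_f\chi_f .
\]
In particular, $x^v=0$ if $v\notin\pi_j(S)$.

\begin{lemma}[Doubling]\label{lem:double}
Let $P\supseteq\pi_{j-1}(S)$ be a set of $(j-1)$-bit prefixes, and let $A\subseteq H_{j-1}$
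be such that $F(A,P)$ is invertible. Put $Q=P\cup(P+u_j)$ and $B=A\cup(A+h_j)$, so that
$Q\supseteq\pi_j(S)$ and $B\subseteq H_j$. Then $F(B,Q)$ has an inverse $W$, and
\begin{equation}\label{eq:isolate}
x^v(t)=\sum_{b\in B}W_{v,b}\,x(t+b)\qquad\text{for all $v\in Q$ and $t\in\Z_n^d$.}
\end{equation}
\end{lemma}
\begin{proof}
The sets $P$ and $P+u_j$ are disjoint, since their elements differ in bit $j$.
By~\eqref{eq:triangular}, $\chi_{u_j}$ equals $1$ on $A$ and $-1$ on $A+h_j$, so these two
sets are disjoint as well. With $M=F(A,P)$ and $D=\operatorname{diag}(\chi_v(h_j))_{v\in P}$,
the same values of $\chi_{u_j}$ give
\[
F(B,Q)=\begin{pmatrix}M&M\\MD&-MD\end{pmatrix}
=\begin{pmatrix}M&0\\0&MD\end{pmatrix}\begin{pmatrix}I&I\\I&-I\end{pmatrix},
\]
a product of invertible matrices. Next, for $b\in B\subseteq H_j$ and any $f$ we have
$\chi_f(b)=\chi_{\pi_j(f)}(b)$ by~\eqref{eq:triangular}. Grouping the frequencies by prefix,
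\[
x(t+b)=\frac1N\sum_{f\in S}\wh x_f\chi_f(t)\chi_f(b)=\sum_{v\in Q}\chi_v(b)\,x^v(t).
\]
This says that $(x(t+b))_{b\in B}=F(B,Q)\,(x^v(t))_{v\in Q}$. Multiplying by $W$
gives~\eqref{eq:isolate}.
\end{proof}

\section{A zero test for nested sums}\label{sec:test}

\begin{definition}[Test sequence]\label{def:test}
Points $t_1,\dots,t_m\in\Z_n^d$ form a \emph{$k$-test sequence} if, for every chain
$\Z_n^d\supseteq S_1\supseteq\dots\supseteq S_m$ with $|S_1|\le k$, every solution
$c\in\C^{S_1}$ of the linear system
\begin{equation}\label{eq:system}
\sum_{f\in S_i}c_f\chi_f(t_i)=0,\qquad i=1,\dots,m,
\end{equation}
satisfies $c_f=0$ for all $f\in S_m$.
\end{definition}

\begin{lemma}[Short test sequences exist]\label{lem:test}
Let $1\le k\le N$ and $m=20k^2L$. With probability at least $1-N^{-k}$, independent uniform
points $t_1,\dots,t_m\in\Z_n^d$ form a $k$-test sequence.
\end{lemma}
\begin{proof}
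Fix a chain with $S_m\neq\emptyset$; the other chains impose no condition. Call a vector
$c\in\C^{S_1}$ \emph{bad} if $c_f\ne0$ for some $f\in S_m$. For $0\le i\le m$ let $V_i$ be
the space of solutions of the first $i$ equations in~\eqref{eq:system}. Put
$Z_i=2^{\dim V_i}$ if $V_i$ contains a bad vector, and $Z_i=0$ otherwise. Then $Z_0\le2^k$
and $Z_i\le Z_{i-1}$.

Condition on $t_1,\dots,t_{i-1}$. If $Z_{i-1}>0$, fix a bad $c\in V_{i-1}$. Since
$S_i\supseteq S_m$, Claim~\ref{cl:uncertainty} applies to $\sum_{f\in S_i}c_f\chi_f$. So
with probability at least $1/k$ the vector $c$ violates the $i$-th equation, in which case
$V_i\ne V_{i-1}$ and $Z_i\le Z_{i-1}/2$. It follows that
$\E Z_i\le(1-\frac1{2k})\,\E Z_{i-1}$, and therefore
\[
\Pr[\text{\eqref{eq:system} has a bad solution}]\le\E Z_m\le2^ke^{-m/(2k)} .
\]

A chain is determined by its at most $k$ pairs $(f,\max\{i:f\in S_i\})$, $f\in S_1$, so
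there are at most $(Nm)^k$ chains with $S_m\ne\emptyset$. Since $m\le20N^3$ and
$e^{-10L}\le N^{-14}$, a union bound shows that the probability of failure is at most
\[
(2Nm)^ke^{-m/(2k)}=\big(2Nm\,e^{-10L}\big)^k\le\big(40N^{-10}\big)^k\le N^{-k}.\qedhere
\]
\end{proof}

\section{Sparse FFT for worst-case signals}\label{sec:sfft}

The complete procedure is Algorithm~\ref{alg:sfft}. There $W_v$ is the row of $W$ indexed
by $v$, and $U$ is the set of candidates that have not yet been seen to be nonzero.

\begin{algorithm}[ht]
\caption{Sparse FFT by Gaussian elimination}\label{alg:sfft}
\begin{algorithmic}[1]
\Procedure{SparseFFT}{$x,t_1,\dots,t_m$}
\State $P\gets\{0\}$,\quad $A\gets\{0\}$
\For{$j=1$ to $L$}
  \State $Q\gets P\cup(P+u_j)$,\quad $B\gets A\cup(A+h_j)$,\quad $W\gets F(B,Q)^{-1}$
         \label{ln:double}
  \State $U\gets Q$,\quad $w\gets\sum_{v\in U}W_v$
  \For{$i=1$ to $m$}
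    \State $z\gets(x(t_i+b))_{b\in B}$ \label{ln:read}
    \If{$wz\ne0$} \label{ln:test}
      \State $U\gets\{v\in U:W_vz=0\}$,\quad $w\gets\sum_{v\in U}W_v$ \label{ln:update}
    \EndIf
  \EndFor
  \State $P\gets Q\setminus U$
  \If{$P=\emptyset$} \Return the zero vector \EndIf
  \State $A\gets$ a subset of $B$ such that $F(A,P)$ is invertible \label{ln:shrink}
\EndFor
\State \Return the vector that equals $N\cdot F(A,P)^{-1}(x(a))_{a\in A}$ on $P$ and $0$
       elsewhere \label{ln:return}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a $k$-test sequence $t_1,\dots,t_m$ given by Lemma~\ref{lem:test}.

\medskip\noindent\textbf{Correctness.}
We show by induction that after round $j$,
\begin{description}
\item[(1)] $P$ is a set of at most $k$ prefixes of $j$ bits, and it contains $\pi_j(S)$;
\item[(2)] $A\subseteq H_j$, and $F(A,P)$ is invertible.
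\end{description}
Both hold for $j=0$, where $F(A,P)=(1)$. Suppose that they hold after round $j-1$. By
Lemma~\ref{lem:double}, the inverse in line~\ref{ln:double} exists, and in step $i$ of the
inner loop
\[
W_vz=x^v(t_i)\quad\text{for all }v\in Q,\qquad\text{and}\qquad wz=\sum_{v\in U}x^v(t_i).
\]
A candidate $v$ leaves $U$ only if $x^v(t_i)\ne0$, so only elements of $\pi_j(S)$ leave $U$.

To see that all of them leave, let $U_i$ be the value of $U$ at the \emph{end} of step $i$.
Then $\sum_{v\in U_i}x^v(t_i)=0$: either line~\ref{ln:test} found the sum to be zero, or
line~\ref{ln:update} removed all of its nonzero terms. With
$S_i=\{f\in S:\pi_j(f)\in U_i\}$, this reads
\[
\sum_{f\in S_i}\wh x_f\chi_f(t_i)=0,\qquad i=1,\dots,m .
\]
Since $S\supseteq S_1\supseteq\dots\supseteq S_m$, Definition~\ref{def:test} shows that
$\wh x$ vanishes on $S_m$. As $S_m\subseteq\supp\wh x$, we get $S_m=\emptyset$. So $U_m$
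contains no element of $\pi_j(S)$, and the new set $P=Q\setminus U_m$ is exactly
$\pi_j(S)$. This proves~\textbf{(1)}.

If $P=\emptyset$, then $S=\emptyset$ and the output is correct. Otherwise $F(B,P)$ consists
of columns of the invertible matrix $F(B,Q)$, so it has $|P|$ linearly independent rows.
Gaussian elimination finds them in line~\ref{ln:shrink}, and $A\subseteq B\subseteq H_j$.
This proves~\textbf{(2)}.

After round $L$ we have $P=\pi_L(S)=S$. Hence
$(x(a))_{a\in A}=\frac1NF(A,P)(\wh x_f)_{f\in P}$, and line~\ref{ln:return} returns $\wh x$.

\medskip\noindent\textbf{Sample complexity and runtime.}
In every round $|B|=|Q|\le2k$. Forming $F(B,Q)$ takes time $O(k^2d)$, and the eliminations
in lines~\ref{ln:double} and~\ref{ln:shrink} take time $O(k^3)$.
Lines~\ref{ln:read} and~\ref{ln:test} take time $O(k)$ for each $i$.
Line~\ref{ln:update} takes time $O(k^2)$. Each execution of it removes an element of
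$\pi_j(S)$ from $U$, so it runs at most $k$ times per round. Line~\ref{ln:return} is one
more elimination. The total runtime, which also bounds the number of samples, is
\begin{equation}\label{eq:runtime}
O\big((k^2d+k^3+km)\,L\big).
\end{equation}
Since $d\le L$ and $m=20k^2L$, this is $O(k^3\log^2N)$.
\end{proof}

\appendix
\section{An explicit test sequence}\label{app:explicit}

The proof of Theorem~\ref{thm:main}, including the bound~\eqref{eq:runtime}, applies to any
$k$-test sequence. Here we construct one, so that the algorithm needs no precomputed data.

\begin{theorem}\label{thm:explicit}
A $k$-test sequence of length at most $4k^5d^2$ can be computed deterministically from
$n,d,k$. Computing it and running Algorithm~\ref{alg:sfft} takes total time
$O(k^6\log^4N)$.
\end{theorem}

We reduce the dimension with the usual polynomial hash over a field of characteristic two
(as in~\cite{AGHP92}; see~\cite{Mor15} for related sampling sets in $\F_p^d$), and then
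sample on a hyperbolic cross. The following property of the cross is known (see,
e.g.,~\cite{Sau16}), as is the fact that it has polynomial size in logarithmic
dimension~\cite{AFGS17}.

\begin{claim}\label{cl:cross}
Let $y(s)=\sum_{g\in R}c_ge^{2\pi\iu g^Ts/n}$, where $\emptyset\ne R\subseteq\Z_n^\ell$ and
all $c_g\ne0$. Then $y(s)\ne0$ for some $s\in\Z_{\ge0}^\ell$ with
$\prod_r(s_r+1)\le|R|$.
\end{claim}
\begin{proof}
We use induction on $\ell$; the case $\ell=0$ is trivial. Let $\gamma_1,\dots,\gamma_p$ be
the distinct last coordinates of the elements of $R$, and group the terms accordingly as
$y(s',s_\ell)=\sum_{j=1}^pe^{2\pi\iu\gamma_js_\ell/n}y_j(s')$. Some $y_j$ has at most
$|R|/p$ terms, so it is nonzero at some $s'$ with $\prod_{r<\ell}(s'_r+1)\le|R|/p$. The
Vandermonde matrix with the $p$ distinct nodes $e^{2\pi\iu\gamma_j/n}$ is invertible, so
$y(s',s_\ell)\ne0$ for some $s_\ell\in\{0,\dots,p-1\}$.
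\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Choose $\ell\ge1$ with $kd\le2^\ell\le2kd$, and fix a basis of $\F_{2^\ell}$ over $\F_2$.
For $\alpha\in\F_{2^\ell}$ let $M_\alpha\in\{0,1\}^{\ell\times d}$ be the integer matrix
whose columns are the coordinate vectors of $1,\alpha,\dots,\alpha^{d-1}$. Put
\[
\Gamma=\Big\{s\in\Z_{\ge0}^\ell:\prod_r(s_r+1)\le k\Big\},\qquad
\Delta=\big\{M_\alpha^Ts\bmod n:\ \alpha\in\F_{2^\ell},\ s\in\Gamma\big\}.
\]
Then $|\Gamma|\le\sum_{s\in\Z_{\ge0}^\ell}k^2\prod_r(s_r+1)^{-2}=k^2(\pi^2/6)^\ell\le k^22^\ell$,
so $|\Delta|\le2^\ell|\Gamma|\le4k^4d^2$.

We first show that a signal $y=\sum_fc_f\chi_f$ with between $1$ and $k$ nonzero
coefficients cannot vanish on $\Delta$. Regard frequencies as vectors in
$\{0,\dots,n-1\}^d$, and fix $f$ with $c_f\ne0$. For any other frequency $f'$ of $y$, write
$f-f'=2^\nu g$, where $g\in\Z^d$ has an odd entry; note that $2^\nu<n$. If
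$M_\alpha f\equiv M_\alpha f'\pmod n$, then $M_\alpha g\equiv0\pmod2$, so $\alpha$ is a root
of the nonzero polynomial $\sum_qg_qX^{q-1}\in\F_2[X]$. Over all $f'$, this excludes at most
$(k-1)(d-1)<2^\ell$ values of $\alpha$. For any remaining $\alpha$, consider
\[
y(M_\alpha^Ts)=\sum_{f'}c_{f'}\,e^{2\pi\iu(M_\alpha f')^Ts/n}.
\]
After frequencies that agree modulo $n$ are collected, this sum has at most $k$ nonzero
terms, and the term of $f$ survives. By Claim~\ref{cl:cross} it is nonzero at some
$s\in\Gamma$.

Now list $\Delta$ in full $k$ times. Suppose that a solution $c$ of~\eqref{eq:system} has
$c_f\ne0$ for some $f\in S_m$. The chain shrinks at most $k-1$ times, so $S_i$ is constant
during one of the $k$ copies of $\Delta$. For this $S_i$ the signal
$\sum_{f\in S_i}c_f\chi_f$ vanishes on $\Delta$, which we have just ruled out. Hence the
list is a $k$-test sequence.

Finally, $\ell=O(L)$. An irreducible polynomial defining $\F_{2^\ell}$ is found by
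exhaustive search in time $O(4^\ell\ell)$, the set $\Gamma$ is listed by depth-first search
in time $O(\ell|\Gamma|)$, and each of the at most $4k^4d^2$ vectors $M_\alpha^Ts$ costs
$O(d\ell)$. Together with~\eqref{eq:runtime} for $m\le4k^5d^2$, the total is $O(k^6L^4)$.
\end{proof}

\end{document}
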